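\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\let\hat=\widehat
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}

\title{Convergent models of formal connections in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In one variable, every formal meromorphic connection comes from a convergent one, and its convergent models form an affine space. We prove that in two variables the convergent models can form any affine scheme of finite type over $\C$, the empty scheme included. This happens for connections with poles along $xy=0$ whose irregular values are Laurent polynomials. We also give a formal connection of rank $2$, with poles along a smooth divisor, which cannot be approximated by convergent connections. The proofs combine restriction to a curve with a Gevrey estimate at turning points.
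\end{abstract}
\maketitle

This paper is about the gap between the formal and the analytic classification of linear differential systems in several variables.

Consider an integrable system
$$
\frac{\partial v}{\partial x}=\Omega_x v, \qquad \frac{\partial v}{\partial y}=\Omega_y v
$$
with coefficients in $\hat K=\C[[x,y]][1/xy]$, and view it as a formal connection $\hat M$. A \textit{convergent model} of $\hat M$ is a formal base change after which the coefficients lie in $K=\C\{x,y\}[1/xy]$. Two base changes give the same model when they differ by a convergent one. We denote the set of models by $\Conv(\hat M)$. To classify the systems of a given formal type analytically is to describe this set.

In one variable the answer is classical. Models exist by the Levelt--Turrittin theorem. Malgrange \cite{Mal} and Sibuya \cite{Sib} showed that they are classified by Stokes data, and Babbitt and Varadarajan \cite{BV} proved that they form an affine space.

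In two variables there is an evident obstruction to existence. Write $\E^a$ for the connection of rank one with solution $e^a$. If $f$ is a divergent series, then $\E^{f(y)/x}$ has no model. To rule this out, we only consider formal connections which are iterated extensions of connections $\E^a$ with $a\in\C[x^{\pm1},y^{\pm1}]$. We call them \textit{triangular}.

\begin{question}
Does a formal connection with convergent irregular values, for instance a triangular one, have a convergent model? Which spaces occur as spaces of convergent models?
\end{question}

Our main result answers both questions. For a finite dimensional commutative $\C$-algebra $A$, let $\Conv(\hat M)(A)$ be the set of models of $A\otimes_\C\hat M$ which are stable under $A$. Let $C$ be the diagonal $y=x$.

\begin{theorem}\label{main}
Let $Z$ be an affine scheme of finite type over $\C$. There exist a triangular formal connection $\hat M$ and bijections
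$$
Z(A)\longrightarrow \Conv(\hat M)(A),\qquad z\longmapsto M_z,
$$
natural in the finite dimensional commutative $\C$-algebra $A$, with the following properties.
\begin{enumerate}
\item The Stokes matrices of $M_{z|C}$ define a closed immersion of $Z$ into the affine space of models of $\hat M_{|C}$.
\item The connections $M_z$, $z\in Z(\C)$, are defined by matrices of Laurent polynomials, and no two of them are isomorphic over $K$.
\end{enumerate}
\end{theorem}

Thus a formal class may contain no analytic class, or any prescribed finite number of them, or a family parametrized by a curve of any genus. Every singularity occurs, reduced or not. This is an instance of Murphy's law in the sense of Vakil \cite{Vak}, valid here for the whole space of models and without smooth factors.

Earlier work on the analytic classification in several variables mostly concerns connections with a good formal decomposition. We refer to Majima \cite{Maj}, Sabbah \cite{Sab} and Mochizuki \cite{Moc}. In that case the formal normal form is itself a model as soon as the irregular values converge, and Teyssier \cite{TeySke} proved that the Stokes torsors form an affine scheme of finite type. For completions along the polar divisor, he extended this to global good connections in \cite{Tey}. He deduced, with no goodness assumption, that a model is determined by its restriction to a curve, generalizing a result of Cotti, Dubrovin and Guzzetti \cite{CDG}. These results start from a connection which already converges. To our knowledge, it was not known whether convergence of the irregular values implies the existence of a model.

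Existence fails already in rank $2$ along a smooth divisor, and the failure can be read on a finite jet.

\begin{theorem}\label{smooth}
There is an explicit integrable $2\times2$ matrix $\hat\Omega$ of $1$-forms with coefficients in $\C[[x,y]][1/x]$ which defines a triangular connection with no convergent model. Moreover, for every $L$ there is an $N$ such that no integrable matrix $\Omega$ with coefficients in $\C\{x,y\}[1/x]$ satisfies
$$
x^L(\Omega-\hat\Omega)\equiv 0 \mod (x,y)^N.
$$
\end{theorem}

So the analogue of Artin's approximation theorem \cite{Art} is false for the equation $d\Omega=\Omega\wedge\Omega$ with poles of bounded order. We do not know whether Theorem \ref{main} holds with a smooth polar divisor. Our connections have a turning point at the origin, so we do not decide whether the moduli attached to \textit{good} connections in \cite{TeySke} are smooth.

We now describe the proof of Theorem \ref{main}. The equations of $Z$ come from the commutation of a Stokes phenomenon in $x$ with a Stokes phenomenon in $y$. This produces bilinear equations between Stokes multipliers. These equations always have the zero solution, so two further devices are needed. The first one turns linear conditions on Stokes multipliers into formal data.

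\begin{theorem}\label{endo}
Let $\hat N$ be a triangular formal connection and let $\varphi_1,\dots,\varphi_{d-1}$ be endomorphisms of $\hat N$. There is a triangular formal connection $\hat M$ with underlying module $\hat N\oplus\hat N$ such that, for every $A$, the map $N\mapsto N\oplus N$ is a bijection
$$
\{N\in\Conv(\hat N)(A)\ :\ \varphi_j(N)\subset N\text{ for all }j\}\longrightarrow\Conv(\hat M)(A).
$$
The connection $\hat M_{|C}$ is the direct sum of two copies of $\hat N_{|C}$. Every automorphism of $\hat M$ has the form $\alpha\oplus\alpha$, where $\alpha$ is an automorphism of $\hat N$ commuting with the $\varphi_j$.
\end{theorem}

The second device is a formal connection with exactly one model, inside which a Stokes multiplier is forced to be non zero. It is used to make the equations inhomogeneous.

Both devices rest on the same mechanism. We introduce an exponential factor with a pole of very high order, whose derivative across $C$ degenerates along $C$. The formal objects that we want to control then solve a singularly perturbed equation across $C$, so their divergence is very mild. Along $C$ they solve an ordinary differential equation of small slopes, which does not allow such mild divergence. Hence they converge on $C$, and therefore everywhere.

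In section \ref{s1} we show that convergence can be tested on the diagonal. In section \ref{s2} we prove the Gevrey estimate and Theorem \ref{endo}. Section \ref{s3} constructs the connection with a unique model. Theorem \ref{main} is proved in section \ref{s4}, and Theorem \ref{smooth} in section \ref{s5}.

\section{Models and their restriction to the diagonal}\label{s1}

\subsection{Notations}
The extension $K\to\hat K$ is faithfully flat. A \textit{connection} over $K$ or $\hat K$ is a module of finite type with an integrable connection. Such a module is projective, since the ring has no non trivial ideal stable under derivations. It is then free, being a localization of a reflexive module over a regular local ring of dimension $2$. In particular, exact sequences of connections split as sequences of modules. Morphisms of connections are horizontal.

We present a connection by the system $dv=\Omega v$ satisfied by the coordinates of its horizontal sections, so that $\nabla=d-\Omega$. We write $\hat M=\hat K\otimes_KM$ for the formalization of $M$.

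A \textit{model} of a formal connection $\hat M$ is the same thing as a $K$-submodule $M\subset\hat M$, stable under $\nabla$, such that $\hat K\otimes_KM\to\hat M$ is bijective. If one model contains another, they are equal by faithful flatness. Once models are given, we say that a formal section or morphism \textit{converges} if it is defined over $K$. We use the same language in one variable, and we take $x$ as a coordinate on $C$.

\subsection{Recollections in one variable}
Let $k\geq1$. We say that $\sum f_mx^m\in\C((x))$ is \textit{$k$-Gevrey} if there is a constant $c$ such that $|f_m|\leq c^mm^{m/k}$ for $m$ large. These series form a differential field containing the convergent series. The exponential of a $k$-Gevrey series without pole is $k$-Gevrey.

Slopes are normalized so that $\E^{1/x^k}$ has slope $k$. They are formal invariants, and the largest slope does not increase under duals, tensor products and subquotients.

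\begin{fact}[Ramis \cite{Ram}]\label{ramis}
If all slopes of a connection over $\C\{x\}[1/x]$ are $<k$, then every formal horizontal section with $k$-Gevrey coordinates converges. If all slopes are zero, every formal horizontal section converges.
\end{fact}

We also need the following case of the classification by Stokes matrices. See \cite{BV} or \cite[Ch.~9]{PS}.

\begin{fact}\label{stokes}
Let $W$ and $W'$ be finite dimensional vector spaces. The models of $(W\otimes\E^0)\oplus(W'\otimes\E^{1/2x^2})$ correspond bijectively to quadruples of linear maps, two from $W$ to $W'$ and two from $W'$ to $W$. These \emph{Stokes maps} are the off-diagonal blocks of the four Stokes matrices. A pair of endomorphisms of $W$ and $W'$ converges if and only if it commutes with the Stokes maps. A pair of subspaces of $W$ and $W'$ spans a convergent subconnection if and only if it is stable under the Stokes maps. In that case the subconnection and the quotient carry the induced Stokes maps.
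\end{fact}

\subsection{Charts around the diagonal}
Let $\Delta$ be the unit disc with coordinate $t$. Put $\hat\R=\mathcal O(\Delta)[[x]]$, and let $\R\subset\hat\R$ be the ring of series converging in a neighbourhood of $\Delta\times\{0\}$. The notation $O(x^n)$ means that the coefficients lie in $x^n\hat\R$.

For an integer $b\geq1$, the \textit{chart of order $b$} is the substitution
$$
y=x+x^bt.
$$
Since $y/x$ becomes a unit of $\R$, we get injections $K\to\R[1/x]$ and $\hat K\to\hat\R[1/x]$. The diagonal is given by $t=0$. Modules with connection over $\R[1/x]$ and $\hat\R[1/x]$ are always assumed free.

\begin{lemma}\label{approx}
Let $M$ be a connection over $\R[1/x]$, and let $\hat e$ be a basis of its formalization. For every $n$, there is a basis of $M$ of the form $\hat e\,(1+O(x^n))$. Its connection matrix agrees with that of $\hat e$ to any prescribed order if $n$ is large.
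\end{lemma}

\begin{proof}
Write $\hat e=e\hat g$, where $e$ is a basis of $M$. Let $g$ and $g'$ be truncations in $x$ of $\hat g$ and $\hat g^{-1}$ at a high order. Then $gg'=1+O(x)$ has coefficients in $\R$, so $g$ is invertible over $\R[1/x]$. The basis $eg=\hat e\,\hat g^{-1}g$ has the required properties.
\end{proof}

\subsection{Convergence can be tested on the diagonal}
The next lemma is the form of Teyssier's restriction theorem \cite[Th.~4]{Tey} that we need. Since we complete at the origin and not along the polar divisor, we give a direct proof.

\begin{lemma}\label{curve}
Let $M$ be a connection over $\R[1/x]$ or over $K$. A formal horizontal section $\hat v$ of $M$ whose restriction to $C$ converges is convergent.
\end{lemma}

\begin{proof}
Suppose first that $M$ is defined over $\R[1/x]$. After multiplying a basis by a power of $x$, we have $\hat v\in\hat\R^n$ and $\partial_t\hat v=\Omega\hat v$, where $\Omega$ has coefficients in $\R[1/x]$. Fix $\rho<1$. Choose $\epsilon>0$ such that $\hat v(0,x)$ converges for $|x|<2\epsilon$ and $\Omega$ is holomorphic for $|t|<\rho$, $0<|x|<2\epsilon$. On this domain, let $v$ be the solution of $\partial_tv=\Omega v$ with initial value $\hat v(0,x)$.

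The Taylor coefficients in $t$ of $v$ and of $\hat v$ obey the same recursion. Hence those of $v$ are meromorphic at $x=0$, and their expansions are those of $\hat v$. In particular they have no pole. Cauchy's inequalities on $|x|=\epsilon$ and the maximum principle now show that $v$ is holomorphic for $|t|<\rho$, $|x|<\epsilon$. Its expansion is $\hat v$, so $\hat v\in\R^n$.

Suppose now that $M$ is defined over $K$. We may assume that $\hat v\in\C[[x,y]]^n$. In the chart of order $1$ we have $\hat v=\sum v_m(t)x^m$, where $v_m$ is a polynomial of degree $\leq m$. By the first case, $|v_m|\leq c^{m+1}$ on $|t|\leq1/2$ for some $c$. The coefficients of $v_m$ in the basis $(1+t)^j$ then satisfy a bound of the same kind. They are the coefficients of degree $m$ of $\hat v$, so $\hat v$ converges.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item A formal morphism between connections over $K$ converges if it converges on $C$. In particular, two models with the same restriction to $C$ are equal.
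\item Let $M$ be a model of $\hat M$ and let $\hat Q\subset\hat M$ be a triangular subconnection. Suppose that $\hat Q_{|C}$ is spanned by convergent sections. Then $Q=M\cap\hat Q$ is a model of $\hat Q$, and $M/Q$ is a model of $\hat M/\hat Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is lemma \ref{curve} applied to a $\Hom$ connection. For the second one, let $r$ be the rank of $\hat Q$. Its determinant has a model $\E^a$, whence a formal morphism $v:\E^a\to\bigwedge^r\hat M$. On $C$, the image of $v$ is a convergent line. A formal isomorphism between convergent connections of rank one in one variable converges, because its logarithmic derivative does. So $v$ converges by (1). By flatness, the kernel of $m\mapsto m\wedge v$ on $M$ is a model of $\hat Q$, and the quotient is a model of $\hat M/\hat Q$.
\end{proof}

\section{Gevrey estimates at a turning point}\label{s2}

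\subsection{A division problem}
Fix integers $d,k\geq1$ and $\Gamma\in\GL_n(\C)$. We say that a vector is \textit{reduced} if it is a polynomial in $t$ of degree $<d$ with coefficients in $\C((x))^n$.

\begin{lemma}\label{division}
Let $\Phi$ be a matrix with coefficients in $\hat\R$, and put $L=x^k\partial_t-t^d\Gamma-x\Phi$. Every $f\in\hat\R[1/x]^n$ can be written in a unique way as $f=Lh+r$ with $r$ reduced. If $f=O(x^m)$, then $h$ and $r$ are $O(x^m)$.
\end{lemma}

\begin{proof}
Modulo $x$, this is division by $t^d$ in $\mathcal O(\Delta)$. One concludes order by order in $x$.
\end{proof}

The following estimate is of the type proved for overstable solutions by Canalis-Durand, Ramis, Sch\"afke and Sibuya \cite{CRSS}.

\begin{lemma}\label{gevrey}
Let $F(h)$ be a vector of polynomials in the coordinates of $h$, with coefficients in $\R$. Let $h\in\hat\R^n$, and let $r$ be reduced and without pole in $x$. Suppose that
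\begin{equation}\label{spe}
x^k\partial_th=t^d\Gamma h+xF(h)+r.
\end{equation}
Then $h_{|t=0}$ and the coefficients of $r$ are $k$-Gevrey.
\end{lemma}

\begin{proof}
Let $Tg$ be the Taylor polynomial of degree $<d$ in $t$ of $g$, and put $Dg=\Gamma^{-1}t^{-d}(g-Tg)$. Equation \eqref{spe} gives
$$
h+D(xF(h))=x^kD\partial_th,\qquad r=T(x^k\partial_th-xF(h)).
$$
For $1/4\leq\rho\leq1/2$, let $E_\rho$ be the Banach space of bounded holomorphic maps from $\{|t|<\rho\}$ to $\C^n$. The norm of $D$ on $E_\rho$ is at most a constant $c$ independent of $\rho$. Choose $\epsilon>0$, independent of $\rho$, such that for $|x|\leq\epsilon$ the map $g\mapsto D(xF(g))$ is $1/2$-Lipschitz and bounded by $1/2$ on the unit ball of $E_\rho$. For $\|w\|\leq1/2$, the equation $g+D(xF(g))=w$ then has a unique solution in the unit ball. This solution is holomorphic in $x$ if $w$ is.

Fix $N\geq1$. Put $\rho_j=\frac12-\frac j{4N}$ and $\delta=\min(\epsilon,(8cN)^{-1/k})$. We define holomorphic maps $h_0,\dots,h_N$ on $\{|x|<\delta\}$, with $h_j$ taking values in the unit ball of $E_{\rho_j}$, by
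$$
h_0=0,\qquad h_{j+1}+D(xF(h_{j+1}))=x^kD\partial_th_j.
$$
This is possible because $\partial_th_j$ has norm at most $4N$ in $E_{\rho_{j+1}}$, so that the right-hand side has norm at most $1/2$. Subtracting the equations for $h$ and $h_{j+1}$ gives
$$
\ord_x(h-h_{j+1})\geq k+\ord_x(h-h_j).
$$
Hence $h\equiv h_N$ modulo $x^{kN}$. Take $N=m+1$. By Cauchy's inequality, the coefficient of $x^m$ in $h$ is bounded by $\delta^{-m}$ on $|t|<1/4$. So $h$ is $k$-Gevrey, uniformly on this disc. The same then holds for $\partial_th$ and $F(h)$ on a smaller disc, and therefore for $r$.
\end{proof}

\subsection{Models of an extension}\label{ext}
Let $\hat Q$ and $\hat P$ be triangular formal connections. Let $\omega$ be a closed $1$-form with values in $\Hom(\hat P,\hat Q)$. Let $\hat M$ be the extension of $\hat P$ by $\hat Q$ whose underlying module is $\hat Q\oplus\hat P$ and whose horizontal sections $(q,p)$ satisfy
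$$
\nabla q=\omega p,\qquad\nabla p=0.
$$
Fix a chart, and let $\omega_t$ be the coefficient of $dt$ in $\omega$. We say that bases of $\hat Q$ and $\hat P$ in the chart are \textit{adapted} if the equations in the direction $t$ of $\hat Q$ and $\hat P$ read
$$
x^k\partial_tq=O(x)q,\qquad x^k\partial_tp=(t^d\Gamma+O(x))p,
$$
where $\Gamma$ is constant and invertible.

\begin{proposition}\label{key}
Suppose that there are adapted bases in which $x^k\omega_t=O(x)$, and that the slopes of $\hat M_{|C}$ are $<k$. Let $M$ be a model of $\hat M$.
\begin{enumerate}
\item $Q=M\cap\hat Q$ and $P=M/Q$ are models of $\hat Q$ and $\hat P$.
\item $M$ is determined by $Q$ and $P$.
\item Suppose that $Q$ and $P$ have adapted bases over $\R[1/x]$ in which $\omega_t$ is reduced. Then the coefficients of $\omega_t$ in these bases are $k$-Gevrey.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By lemma \ref{approx}, $M$ has a basis in the chart in which
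$$
x^k\partial_tq=\Omega_{11}q+\Omega_{12}p,\qquad x^k\partial_tp=\Omega_{21}q+(t^d\Gamma+\Omega_{22})p,
$$
where the $\Omega_{ij}$ have coefficients in $x\R$, and in which $\hat Q$ is a graph $p=hq$ with $h=O(x)$. Since $\hat Q$ is stable under $\nabla$, we have
$$
x^k\partial_th=t^d\Gamma h+\Omega_{21}+\Omega_{22}h-h\Omega_{11}-h\Omega_{12}h.
$$
By lemma \ref{gevrey}, $h_{|C}$ is $k$-Gevrey.

Let $w$ be the Pl\"ucker vector of the graph of $h_{|C}$. It is $k$-Gevrey and one of its coordinates is $1$. So $\nabla_{\partial_x}w=\lambda w$ with $\lambda$ a $k$-Gevrey series. Let $\lambda_+$ be the part of $\lambda$ without pole. Then $\exp(-\int\lambda_+)w$ is a $k$-Gevrey horizontal section of an exterior power of $M_{|C}$, twisted by the connection of rank one given by the polar part of $\lambda$. This connection is convergent and its slopes are $<k$. By fact \ref{ramis}, the section converges. Hence so do $w$ and $h_{|C}$, and corollary \ref{cor} applies.

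(3) Choose a $K$-linear section of $M\to P$. It has the form $p\mapsto(hp,p)$, where $h$ is a formal section of $\Hom(P,Q)$. In the resulting decomposition of $M$, the off-diagonal term of the connection is $\omega-\nabla h$. This form therefore converges. In adapted bases of $Q$ and $P$ over $\R[1/x]$, we have
$$
x^k\nabla_{\partial_t}h=x^k\partial_th+t^dh\Gamma+x\Phi(h),
$$
where $\Phi$ is linear with coefficients in $\R$. For $m$ large, $x^mh$ thus satisfies an equation of the form \eqref{spe} with $r=x^{m+k}\omega_t$. We conclude by lemma \ref{gevrey}.

(2) Let $M'$ be another model inducing $Q$ and $P$, and define $h'$ from $M'$ in the same way. Then $\nabla(h-h')$ converges. By lemma \ref{approx}, $Q$ and $P$ have adapted bases over $\R[1/x]$. The previous argument, with $r=0$, shows that $(h-h')_{|C}$ is $k$-Gevrey. Now the identity of $\hat M$, viewed as a formal morphism from $M$ to $M'$, is block unipotent with off-diagonal block $h-h'$. By fact \ref{ramis} it converges on $C$. By corollary \ref{cor} we get $M=M'$.
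\end{proof}

\subsection{Proof of Theorem \ref{endo}}\label{proofendo}
Put $\varphi_0=\Id$ and fix a basis of $\hat N$. In the chart of order $b$ we have $\partial_t=x^b\partial_y$. So we can choose $b$ such that the matrix of $\nabla_{\partial_t}$ on $\hat N$ is $O(x)$. For an integer $m\geq1$, put
$$
s=\frac{y-x}{x^{b+m}}=\frac t{x^m},\qquad a=\frac{s^{d+1}}{d+1},\qquad k=m(d+1).
$$
Let $\hat M$ be the extension of \ref{ext} given by
$$
\hat Q=\hat N,\qquad\hat P=\E^a\otimes\hat N,\qquad\omega=\sum_{j=0}^{d-1}\varphi_js^j\,ds.
$$
The form $\omega$ is closed because the $\varphi_j$ are horizontal and $da\wedge ds=0$. We have
$$
x^k\partial_ta=t^d,\qquad x^k\omega_t=\sum_{j=0}^{d-1}\varphi_jt^jx^{m(d-j)}.
$$
Since $s$ vanishes on $C$, the connection $\hat M_{|C}$ is the direct sum of two copies of $\hat N_{|C}$. Hence the hypotheses of proposition \ref{key} hold for $m$ large, and we fix such an $m$.

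The connection $A\otimes\hat M$ arises from $A\otimes\hat N$ by the same construction, and $N\oplus N$ is stable under $A$ if and only if $N$ is. So it is enough to establish the bijection for $A=\C$.

If $N$ is a model of $\hat N$ stable under the $\varphi_j$, then $N\oplus N$ is a model of $\hat M$. Conversely, let $M$ be a model of $\hat M$. By proposition \ref{key} (1), it induces models $Q=N_1$ and $P=\E^a\otimes N_2$, where $N_1$ and $N_2$ are models of $\hat N$. By lemma \ref{approx}, each $N_i$ has a basis over $\R[1/x]$ in which the matrix of $\nabla_{\partial_t}$ has coefficients in $\R$. Solving this differential equation in $t$, with $x$ as a holomorphic parameter, gives a basis of $N_i$ over $\R[1/x]$ killed by $\nabla_{\partial_t}$.

These bases are adapted. In them, the matrices of the $\varphi_j:\hat N_2\to\hat N_1$ do not depend on $t$, so $\omega_t$ is reduced. By proposition \ref{key} (3), these matrices are $k$-Gevrey. By fact \ref{ramis} and corollary \ref{cor}, we get $\varphi_j(N_2)\subset N_1$ for every $j$. The case $j=0$ gives $N_1=N_2$. Finally, $M=N_1\oplus N_1$ by proposition \ref{key} (2).

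It remains to describe an automorphism $g$ of $\hat M$. We work in the chart, with a formal basis of $\hat N$ killed by $\nabla_{\partial_t}$. The morphism $\hat Q\to\hat P$ induced by $g$ is horizontal, so it vanishes by the uniqueness in lemma \ref{division}. Thus $g(q,p)=(\alpha q+hp,\alpha'p)$, where $\alpha$ and $\alpha'$ are automorphisms of $\hat N$ and
$$
\nabla h+\alpha\omega-\omega\alpha'=0.
$$
The coefficient of $dt$ in $\alpha\omega-\omega\alpha'$ is reduced. By lemma \ref{division} again, $h=0$ and $\alpha\varphi_j=\varphi_j\alpha'$ for every $j$. The case $j=0$ gives $\alpha=\alpha'$. This proves Theorem \ref{endo}.

\section{A formal connection with a unique model}\label{s3}

\subsection{A system of Gaussian integrals}\label{gauss}
Fix $\kappa\in\C^*$. Put $c=\kappa/x$ and $u=(y-x)/x^3$. Let $U$ be the connection of rank $4$ over $K$ defined by
\begin{align*}
dp_1&=-2(u-c)p_1\,(du-dc)+p_2\,du, & dq_1&=q_2\,dc+p_1\,(du-dc),\\
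dp_2&=-2(u-c)p_2\,(du-dc)-2up_2\,du, & dq_2&=-cq_2\,dc+p_2\,(du-\tfrac12dc).
\end{align*}
The two equations on the left are integrable. Indeed, their solutions are the linear combinations of
$$
e^{-(u-c)^2}(1,0)\qquad\text{and}\qquad e^{-(u-c)^2}\Big(\int_0^ue^{-\tau^2}d\tau,\ e^{-u^2}\Big).
$$
The integrability of the two other equations follows from
\begin{align*}
dp_1\wedge(du-dc)&=-p_2\,du\wedge dc=-dq_2\wedge dc,\\
dp_2\wedge(du-\tfrac12dc)&=cp_2\,du\wedge dc=c\,dq_2\wedge dc.
\end{align*}
Let $P_0$ be the quotient of $U$ with coordinates $(p_1,p_2)$. The kernel of $U\to P_0$ is the connection $Q_0$ defined by
\begin{equation}\label{erf}
dq_1=q_2\,dc,\qquad dq_2=-cq_2\,dc.
\end{equation}
It depends only on $x$. The connections $\hat P_0$, $\hat Q_0$ and $\hat U$ are triangular.

\subsection{Uniqueness of the model}

\begin{proposition}\label{rigid}
For every $r\geq1$, the only model of $\hat U^{\oplus r}$ is $U^{\oplus r}$.
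\end{proposition}

\begin{proof}
We use the chart of order $1$, in which $u=t/x^2$. We have
$$
x^4\partial_tq_i=x^2p_i,\qquad x^4\partial_tp_1=(-2t+2\kappa x)p_1+x^2p_2,\qquad x^4\partial_tp_2=(-4t+2\kappa x)p_2.
$$
The slopes of $U_{|C}$ are at most $2$. So proposition \ref{key} applies to $\hat U^{\oplus r}$ with $d=1$ and $k=4$. Take a model of $\hat U^{\oplus r}$, and let $Q$ and $P$ be the induced models of $\hat Q_0^{\oplus r}$ and $\hat P_0^{\oplus r}$. It is enough to show that $Q=Q_0^{\oplus r}$ and $P=P_0^{\oplus r}$.

On $C$, the connection $P_0$ is a sum of two copies of $\E^{-c^2}$. So $\Hom(P,P_0^{\oplus r})_{|C}$ has slope zero, and the identity converges on $C$. By corollary \ref{cor}, $P=P_0^{\oplus r}$.

Since $Q_0$ depends only on $x$, the pull-back of $Q_{|C}$ by $(x,y)\mapsto x$ is a model of $\hat Q_0^{\oplus r}$. It has the same restriction to $C$ as $Q$, so it is equal to $Q$. Hence $Q$ has a basis in which the standard basis of $Q_0^{\oplus r}$ is given by a matrix $\psi$ with coefficients in $\C((x))$. This basis and the standard basis of $P$ are adapted, and in them $\omega_t=x^{-2}\psi$ is reduced. By proposition \ref{key} (3), $\psi$ is $4$-Gevrey. Since $\psi$ is the matrix of a formal morphism between connections of slopes at most $2$, it converges by fact \ref{ramis}. Thus $Q=Q_0^{\oplus r}$.
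\end{proof}

\section{Quadratic equations between Stokes multipliers}\label{s4}

\subsection{Setup}
After adding one variable for each of finitely many monomials, we may assume that $Z$ is a closed subscheme of $\mathbb A^n$ defined by equations of degree at most $2$. We write them as
$$
\sum_{0\leq i,j\leq n}b_{lij}z_iz_j=0,\qquad l=1,\dots,m,\qquad\text{where }z_0=1.
$$
Put $\X=\Y=\C^{n+1}$, with coordinates indexed by $0,\dots,n$, and put $\W=\C^n\oplus\C^m$. Define a bilinear product $\Y\times\X\to\W$ by
\begin{equation}\label{product}
YX=\Big((X_iY_0-X_0Y_i)_{1\leq i\leq n},\ \big(\textstyle\sum_{i,j}b_{lij}X_iY_j\big)_{1\leq l\leq m}\Big).
\end{equation}
We encode this product in an algebra. This is a familiar device for universality results in the representation theory of quivers, compare \cite{Rei}. Let
$$
\Lambda=\C e_1\oplus\C e_2\oplus\C e_3\oplus\X\oplus\Y\oplus\W,
$$
where the $e_i$ are orthogonal idempotents of sum $1$, where
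$$
e_2\Lambda e_1=\X,\qquad e_3\Lambda e_2=\Y,\qquad e_3\Lambda e_1=\W,
$$
and where $\Y$ and $\X$ multiply by \eqref{product}. Put $V_i=e_i\Lambda$, so that
$$
V_1=\C e_1,\qquad V_2=\X\oplus\C e_2,\qquad V_3=\W\oplus\Y\oplus\C e_3.
$$
Put $\xi=1/x$ and $\eta=\sqrt{-1}/y$, and consider
$$
a_1=-\tfrac12(\xi^2+\eta^2),\qquad a_2=-\tfrac12\eta^2,\qquad a_3=0.
$$
Let $\hat B$ be the formal connection $\bigoplus_iV_i\otimes\E^{a_i}$, with coordinates $w=(w_1,w_2,w_3)$. Right multiplication by $\Lambda$ acts on $\hat B$ by endomorphisms.

Fix a finite dimensional commutative $\C$-algebra $A$. In the rest of this section, $\X$, $\Y$, $\W$, $\Lambda$, the $V_i$ and $\hat B$ are tensored with $A$ unless stated otherwise. Elements of $\X$ and $\Y$ act by left multiplication.

\subsection{Models stable under $\Lambda$}
Let
$$
f_1(\xi)=-\xi^{-1}+\xi^{-3}-3\xi^{-5}+\cdots,\qquad f_2(\xi)=-\xi^{-2}+2\xi^{-4}-8\xi^{-6}+\cdots
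$$
be the formal solutions of $f_1'-\xi f_1=1$ and $f_2'-\xi f_2=1/\xi$. Both diverge. Since $f_1$ is odd and $f_2$ is even, no non trivial linear combination of them converges. For $X=(X^1,X^2)\in\X^2$ and $Y=(Y^1,Y^2)\in\Y^2$, put
\begin{align*}
\chi_X&=X^1f_1(\xi)+X^2f_2(\xi), & \theta_X&=(X^1+X^2/\xi)\,d\xi,\\
\chi_Y&=Y^1f_1(\eta)+Y^2f_2(\eta), & \theta_Y&=(Y^1+Y^2/\eta)\,d\eta.
\end{align*}
Suppose that $Y^\mu X^\nu=0$ for all $\mu,\nu\in\{1,2\}$. In the coordinates $v=(1+\chi_X+\chi_Y)w$, the system $\hat B$ becomes
\begin{equation}\label{BXY}
dv_1=v_1\,da_1,\qquad dv_2=v_2\,da_2+\theta_Xv_1,\qquad dv_3=\theta_Yv_2.
\end{equation}
So the sections for which $v$ converges form a model $B_{X,Y}$ of $\hat B$. It is stable under right multiplication by $\Lambda$.

Let $\gamma_+$ and $\gamma_-$ be paths going from $-\infty$ to $+\infty$ along the real axis, except that they avoid a large disc centred at $0$ from above and from below respectively. We have
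\begin{equation}\label{periods}
\int_{\gamma_\pm}e^{-\xi^2/2}\theta_X=\sqrt{2\pi}\,X^1\mp\pi\sqrt{-1}\,X^2,
\end{equation}
and similarly for $\theta_Y$. So $X$ and $Y$ are invertible linear functions of these periods.

\begin{proposition}\label{quadratic}
The map $(X,Y)\mapsto B_{X,Y}$ is a bijection from the set of pairs such that $Y^\mu X^\nu=0$ for all $\mu,\nu$ onto the set of models of $\hat B$ stable under right multiplication by $\Lambda$.
\end{proposition}

\begin{proof}
Let $B$ be such a model. On $C$, we have $a_1=a_3=0$ and $a_2=1/2x^2$. So fact \ref{stokes} applies with $W=V_1\oplus V_3$ and $W'=V_2$. The Stokes maps of $B_{|C}$ commute with right multiplication by $\Lambda$. Hence two of them are left multiplications by elements of $e_2\Lambda(e_1+e_3)=\X$, and the two others by elements of $(e_1+e_3)\Lambda e_2=\Y$. In particular, they preserve $V_3$ and $V_2\oplus V_3$. By corollary \ref{cor}, $B$ induces models $B_3\subset B_{23}$ of the corresponding subconnections. Put $B_{12}=B/B_3$. The Stokes maps of $B_{|C}$ are determined by those of $B_{12}$ and $B_{23}$.

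For any $X\in\X^2$, the coordinates $v_1=w_1$ and $v_2=w_2+\chi_Xw_1$ define a model of $\hat B_{12}$, given by the first two equations of \eqref{BXY}. On $C$, its sectorial solutions are obtained from the primitives of $e^{-\xi^2/2}\theta_X$ vanishing at $+\infty$ or at $-\infty$. So its Stokes maps from $V_1$ to $V_2$ are the periods \eqref{periods} up to sign, and the two others vanish. By fact \ref{stokes} and corollary \ref{cor}, this model is $B_{12}$ for a unique $X$. In the same way, there is a unique $Y\in\Y^2$ such that $B_{23}$ is defined by the coordinates $v_2=w_2$ and $v_3=w_3+\chi_Yw_2$.

Extend the coordinate $v_3$ from $B_{23}$ to $B$ in a $K$-linear way. Then $B$ is given by the first two equations of \eqref{BXY}, together with
$$
dv_3=\theta_Yv_2+\sigma v_1,
$$
where $\sigma$ is a $1$-form with coefficients in $K$ and values in $\Hom_\C(V_1,V_3)$. Integrability gives
$$
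d(e^{a_1}\sigma)=e^{-\eta^2/2}\theta_Y\wedge e^{-\xi^2/2}\theta_X.
$$
The form $\sigma$ is holomorphic with polynomial growth for $|\xi|$ and $|\eta|$ large, and $e^{a_1}$ decays rapidly at the ends of the four cycles $\gamma_\pm\times\gamma_\pm$. These are rapid decay cycles in the sense of \cite{Hie}. By Stokes' formula, the integral of the left-hand side over each of them is zero. So each period of $\theta_Y$ times each period of $\theta_X$ is zero. By \eqref{periods}, we get $Y^\mu X^\nu=0$ for all $\mu,\nu$.

The model $B_{X,Y}$ is therefore defined. It is stable under $\Lambda$ and induces the same $B_{12}$ and $B_{23}$ as $B$. Hence it has the same Stokes maps on $C$, and $B=B_{X,Y}$ by corollary \ref{cor}. Injectivity follows from the uniqueness of $X$ and $Y$.
\end{proof}

\subsection{Fixing two Stokes multipliers}
Let $U_x$ be the connection of \ref{gauss} with $\kappa=1$, twisted by $\E^{a_2}$. Let $U_y$ be the connection of \ref{gauss} with $\kappa=\sqrt{-1}$ and with $x$ and $y$ exchanged. So $c=\xi$ for $U_x$ and $c=\eta$ for $U_y$. Proposition \ref{rigid} holds for both.

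Let $\ell_1$ be the coefficient of $e_1$ on $V_1$. On $V_2$, let $\ell_2$ be the coordinate $X_0$ of the component in $\X$, and let $\ell_2'$ be the coefficient of $e_2$. On $V_3$, let $\ell_3$ be the coordinate $Y_0$ of the component in $\Y$. For $X\in\X$ and $Y\in\Y$, we have
$$
\ell_2\circ X=X_0\ell_1,\qquad\ell_2'\circ X=0,\qquad\ell_3\circ Y=Y_0\ell_2'.
$$
The substitution $q_1=w'+f_1(c)w''$, $q_2=w''$ transforms \eqref{erf} into $dw'=0$, $dw''=-cw''dc$. Hence we get morphisms $\lambda_x:\hat B\to A\otimes\hat U_x$ and $\lambda_y:\hat B\to A\otimes\hat U_y$ by setting $p_1=p_2=0$ and
\begin{align*}
\lambda_x&:\quad q_1=\ell_2(w_2)+f_1(\xi)\ell_1(w_1), & q_2&=\ell_1(w_1),\\
\lambda_y&:\quad q_1=\ell_3(w_3)+f_1(\eta)\ell_2'(w_2), & q_2&=\ell_2'(w_2).
\end{align*}

\begin{lemma}\label{normal}
The morphisms $\lambda_x$ and $\lambda_y$ send $B_{X,Y}$ into $A\otimes U_x$ and $A\otimes U_y$ if and only if there is $z\in Z(A)$ such that
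$$
X^1=Y^1=(1,z),\qquad X^2=Y^2=0.
$$
Every $z\in Z(A)$ occurs. We denote the corresponding model by $B_z$.
\end{lemma}

\begin{proof}
Substituting $w=(1-\chi_X-\chi_Y)v$ gives
\begin{align*}
\lambda_x&:\quad q_1=\ell_2(v_2)+\big((1-X^1_0)f_1(\xi)-X^2_0f_2(\xi)\big)\ell_1(v_1), & q_2&=\ell_1(v_1),\\
\lambda_y&:\quad q_1=\ell_3(v_3)+\big((1-Y^1_0)f_1(\eta)-Y^2_0f_2(\eta)\big)\ell_2'(v_2), & q_2&=\ell_2'(v_2).
\end{align*}
So both morphisms converge if and only if $X^1_0=Y^1_0=1$ and $X^2_0=Y^2_0=0$. Assume these equalities and use \eqref{product}. The equation $Y^1X^1=0$ means that $X^1=Y^1=(1,z)$ with $z\in Z(A)$. The equations $Y^1X^2=0$ and $Y^2X^1=0$ mean that $X^2=0$ and $Y^2=0$. The equation $Y^2X^2=0$ then holds as well.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $A=\C$, consider the triangular connection
$$
\hat N=\hat B\oplus\hat U_x\oplus\hat U_y.
$$
Let $\varphi_1,\dots,\varphi_{d-1}$ be the following endomorphisms of $\hat N$: the three projectors, the right multiplications on $\hat B$ by a basis of $\Lambda$, and $\lambda_x$ and $\lambda_y$. Let $\hat M$ be the connection attached to these data by Theorem \ref{endo}.

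Now let $A$ be arbitrary. An element of $\Conv(\hat N)(A)$ which is stable under the projectors is a direct sum of models of the three summands. By proposition \ref{rigid}, the last two are $A\otimes U_x$ and $A\otimes U_y$. By proposition \ref{quadratic} and lemma \ref{normal}, the elements stable under all the $\varphi_j$ are thus exactly the models
$$
N_z=B_z\oplus(A\otimes U_x)\oplus(A\otimes U_y),\qquad z\in Z(A).
$$
By Theorem \ref{endo}, the map $z\mapsto M_z=N_z\oplus N_z$ is a bijection from $Z(A)$ onto $\Conv(\hat M)(A)$. The formulas defining $M_z$ commute with extension of scalars, so this bijection is natural in $A$.

On $C$, the model $M_z$ is the direct sum of two copies of $B_{z|C}$ and of models independent of $z$. By \eqref{periods}, its Stokes matrices are given by an injective affine linear function of $z\in\mathbb A^n$. This proves (1).

Let $z\in Z(\C)$. In the coordinates $v$, $q$ and $p$, the connection $N_z$ is defined by Laurent polynomials and the $\varphi_j$ are constant matrices. By \ref{proofendo}, $M_z$ is defined by Laurent polynomials.

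Suppose finally that $M_z$ and $M_{z'}$ are isomorphic over $K$. An isomorphism extends to an automorphism of $\hat M$ sending $M_z$ to $M_{z'}$. By Theorem \ref{endo}, it induces an automorphism $\alpha$ of $\hat B$ which commutes with $\Lambda$ and sends $B_z$ to $B_{z'}$. There is no non zero formal morphism between $\E^{a_i}$ and $\E^{a_j}$ for $i\neq j$. So $\alpha$ is constant and preserves each $V_i$. It is therefore the left multiplication by some $\mu_1e_1+\mu_2e_2+\mu_3e_3$ with $\mu_i\in\C^*$. Such an automorphism multiplies $X$ by $\mu_2/\mu_1$. Hence $(1,z')=(\mu_2/\mu_1)(1,z)$, and $z=z'$. This proves (2), and with it Theorem \ref{main}.

\section{The case of a smooth divisor}\label{s5}

\subsection{The example}\label{example}
Define $\alpha=\sum_{n\geq0}\alpha_nx^n$ and $\beta$ by
$$
\alpha_0=1,\qquad\alpha_1=0,\qquad\alpha_{n+2}=\frac{9n^2-1}{3(n+2)}\,\alpha_n,\qquad\beta=3x^2\alpha'-x\alpha.
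$$
The recursion amounts to $3x\beta'=2\beta+3\alpha'$. We have $\alpha_2\neq0$ and $|\alpha_{n+2}|\geq n|\alpha_n|$ for $n\geq2$. So $\alpha$ is not $5$-Gevrey. Put
$$
u=\frac{y-x}{x^3},\qquad a=\frac{u^2}2-\frac{xu^3}3,\qquad
\omega=(\alpha+\beta u)\,du+\Big(\frac{\alpha'}x+\alpha'u+\frac{\beta u^2}{3x}\Big)dx.
$$
The two relations between $\alpha$ and $\beta$ say exactly that $e^a\omega$ is closed. So the system
$$
dq=\omega p,\qquad dp=p\,da
$$
is integrable. Let $\hat\Omega$ be its matrix, which has coefficients in $\C[[x,y]][1/x]$. From now on we work in the chart of order $1$, and we denote by $\hat M$ the connection over $\hat\R[1/x]$ defined by $\hat\Omega$. We have
\begin{equation}\label{chart5}
u=\frac t{x^2},\qquad x^5\partial_ta=-t^2+xt,\qquad\omega_t=\frac\alpha{x^2}+\frac{\beta t}{x^4}.
\end{equation}

\begin{lemma}\label{nomodel}
The connection $\hat M$ is not the formalization of a connection over $\R[1/x]$.
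\end{lemma}

\begin{proof}
Suppose that it is the formalization of $M$. On $C$, the system reads $dq=(\alpha'/x)p\,dx$ and $dp=0$, so its slopes are zero. By fact \ref{ramis} and lemma \ref{curve}, the horizontal section $(1,0)$ and the morphism $p:\hat M\to\E^a$ converge.

By lemma \ref{approx}, $M$ has a basis arbitrarily close to the standard basis of $\hat M$. The value of $p$ on its second vector is a unit of $\R$. Dividing by this unit, we get a basis of $M$ of the form $(1,0)$, $(h,1)$. In this basis, the off-diagonal term of the connection is $\omega-dh-h\,da$. This form therefore converges. By \eqref{chart5}, lemma \ref{gevrey} applies to $x^mh$ for $m$ large, with $d=2$, $k=5$ and $r=x^{m+5}\omega_t$. Hence $\alpha$ is $5$-Gevrey, a contradiction.
\end{proof}

\subsection{Finite determinacy}

\begin{lemma}\label{determinacy}
There is an $n_0$ such that every integrable matrix of $1$-forms over $\hat\R[1/x]$ of the form $\hat\Omega+O(x^{n_0})$ defines a connection isomorphic to $\hat M$.
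\end{lemma}

\begin{proof}
Say that a connection $H$ over $\hat\R[1/x]$ has property (P) if there is an $\ell\geq0$ such that the following holds. Whenever $n'\geq n\geq\ell$ and $\theta$ is an $H$-valued $1$-form with $\theta=O(x^n)$ and $\nabla\theta=O(x^{n'})$, there is a section $h=O(x^{n-\ell})$ with $\theta-\nabla h=O(x^{n'-\ell})$.

Property (P) does not depend on the basis. It passes to extensions: one solves first in the quotient and then in the subconnection. Below, $\ell$ denotes various constants independent of $n$ and $n'$.

The trivial connection has property (P). Indeed, for $\theta=f\,dt+g\,dx$ one takes $h=\int_0^tf\,dt+\int_0^xg_{|t=0}\,dx$.

Let us check (P) for $\E^{\pm a}$. By \eqref{chart5} and lemma \ref{division}, we can write $\theta=\nabla h+r\,dt+g\,dx$, where $r$ is reduced and where $h$, $r$ and $g$ are $O(x^{n-\ell})$. The cokernel $G$ of $\nabla_{\partial_t}$ is a $\C((x))$-vector space with basis $1,t$, on which $\nabla_{\partial_x}$ induces a connection. Since $\nabla_{\partial_x}r-\nabla_{\partial_t}g=O(x^{n'})$, the derivative of the class of $r$ in $G$ is $O(x^{n'})$.

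Now, in any connection over $\C((x))$, the inequality $\ord\nabla_{\partial_x}v\leq\ord v+\ell$ holds for all $v$ of large enough order. This is clear in rank one, passes to extensions and can be checked after ramification, so it follows from the Levelt--Turrittin theorem. Hence $r=O(x^{n'-\ell})$. Then $\nabla_{\partial_t}g=O(x^{n'-\ell})$, and $g=O(x^{n'-\ell})$ by lemma \ref{division}. This proves (P) for $\E^{\pm a}$.

It follows that $\End\hat M$ has property (P). Suppose that $\hat\Omega+\theta$ is integrable with $\theta=O(x^n)$. Then $\nabla\theta=\theta\wedge\theta=O(x^{2n})$. So $\theta=\nabla h+O(x^{2n-\ell})$ with $h=O(x^{n-\ell})$. The base change $1+h$ transforms $\hat\Omega+\theta$ into $\hat\Omega+O(x^{2n-\ell'})$, where $\ell'$ does not depend on $n$. If $n$ is large, we can iterate this step, and the product of the base changes converges $x$-adically to an isomorphism with $\hat M$.
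\end{proof}

\subsection{Proof of Theorem \ref{smooth}}
The connection defined by $\hat\Omega$ is an extension of $\E^a$ by $\E^0$, so it is triangular. A convergent model would pull back to a connection over $\R[1/x]$ with formalization $\hat M$. By lemma \ref{nomodel}, there is none.

Take $N=L+n_0$, and let $\Omega$ be a convergent integrable matrix such that $x^L(\Omega-\hat\Omega)$ vanishes modulo $(x,y)^N$. In the chart, $\Omega$ has coefficients in $\R[1/x]$ and $\Omega=\hat\Omega+O(x^{n_0})$. By lemma \ref{determinacy}, its formalization is isomorphic to $\hat M$. This contradicts lemma \ref{nomodel} and proves Theorem \ref{smooth}.

\end{document}
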